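# Regular Covers of a Fixed Graph in Quasipolynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph $G$ *regularly covers* a graph $H$ if $H$ is the quotient of $G$ by a semiregular group of automorphisms. In 1991, Abello, Fellows and Stillwell asked whether recognizing the regular covers of some fixed graph $H$ is NP-hard. We show that the answer is negative unless NP has quasipolynomial algorithms: for every fixed $H$, the problem can be solved in time $n^{O(\log n)}$. Previously, this question was answered for planar inputs. We also recognize arbitrary Cayley graphs in time $n^{O(\sqrt n)}$.

The problem is polynomial for fixed $H$ on every proper minor-closed class, and so is the recognition of cubic Cayley graphs. In contrast, a single 4-valent graph can be a Cayley graph of $n^{\Omega(\log n)}$ non-isomorphic groups. Our main algorithm finds all covering groups, so its running time is optimal for that task.

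**Key words.** regular graph covers, Cayley graph recognition, quasipolynomial algorithm, group enumeration, graph minors

## 1 Introduction

A covering projection maps a big graph $G$ onto a small graph $H$, bijectively around each vertex. It is *regular* when its fibers are the orbits of a group of automorphisms acting semiregularly. A regular covering compresses $G$ into the graph $H$ and a few group elements. Cayley graphs are the basic example, with $H$ having one vertex. This paper studies how hard it is to find such a description when only the graphs are given.

### 1.1 Regular Covering Testing

> **Problem:** RegularCover
> **Input:** Connected graphs $G$ and $H$.
> **Output:** Is $H$ a regular quotient of $G$?

We write $n=|G|$ for the number of vertices of $G$, and $k=|G|/|H|$. By $\beta$ we denote the number of edges of $H$ outside a spanning tree. Logarithms are binary.

Abello, Fellows and Stillwell [1] asked whether RegularCover is NP-hard for some fixed graph $H$. Fiala, Klavík, Kratochvíl and Nedela [11] excluded this for planar inputs $G$, by an algorithm running in time $O^*(2^{e(H)/2})$, where $e(H)$ is the number of edges of $H$. Our main result needs no assumption on $G$.

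**Theorem 1.1.** *For every fixed graph $H$, RegularCover can be solved in time $n^{O(\log n)}$. When $H$ is a part of the input, it can be solved in time $k^{O(\beta\log k)}\cdot 2^{(\log n)^{O(1)}}$.*

**Corollary 1.2.** *If RegularCover is NP-hard for some fixed $H$, then $\mathrm{NP}\subseteq \mathrm{DTIME}(n^{O(\log n)})$. In particular, under the Exponential Time Hypothesis there is no such $H$.*

It follows that Cayley graphs of bounded valency can be recognized in time $n^{O(\log n)}$. For large valency, we give a second algorithm.

**Theorem 1.3.** *RegularCover can be solved in time $n^{O(n/\sqrt k)}\cdot 2^{(\log n)^{O(1)}}$. Whether a graph on $n$ vertices is a Cayley graph can be decided in time $n^{O(\sqrt n)}$.*

### 1.2 Polynomial Cases and Their Limits

Projective planar and toroidal inputs were proposed in [11] as the next classes to study. For fixed $H$, we handle all classes excluding a minor.

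**Theorem 1.4.** *For every $h$ there is a constant $c$ with the following property. For every fixed $H$, RegularCover can be solved for $K_h$-minor-free inputs $G$ in time $O(n^c)$.*

The exponent is independent of $H$, as in [11]. Unlike in [11], the algorithm and the hidden constant depend on $H$ in a non-explicit way.

Let $\rho(G)$ be the number of conjugacy classes of regular subgroups of $\mathrm{Aut}(G)$, i.e., the number of essentially different ways to write $G$ as a Cayley graph. Our algorithms give $\rho(G)\le n^{O(\sqrt n)}$ in general, and $\rho(G)\le n^{O(\log n)}$ for connected graphs of bounded valency. The latter bound is attained exactly from valency four on.

**Theorem 1.5.**

(a) *Connected cubic Cayley graphs can be recognized in polynomial time, and they satisfy $\rho(G)\le n^{O(1)}$.*

(b) *For every $d\ge4$, there are infinitely many connected $d$-valent graphs which are Cayley graphs of at least $n^{(1/50-o(1))\log n}$ pairwise non-isomorphic groups.*

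We do not know whether the decision problem is polynomial for every fixed $H$.

### 1.3 Related Computational Problems

**Covering Testing.** Without regularity, covering a fixed simple $r$-regular graph with $r\ge3$ is NP-complete; see the survey [12]. Corollary 1.2 shows that regularity changes the complexity for all these graphs.

**Cayley Graph Testing.** Polynomial algorithms are known for special groups, such as cyclic groups [10] and abelian groups of order $4p$ [18]. For arbitrary graphs, we are not aware of an earlier bound better than the $2^{O(n)}$ of exhaustive search.

**Enumerating Groups.** Lubotzky [16] bounded the number of $d$-generated groups of a given order. Potočnik, Spiga and Verret [21] deduced that there are $n^{O(d\log n)}$ connected Cayley graphs of valency $d$ and order at most $n$. This is the closest earlier result to Theorem 1.1, and our proof makes that count algorithmic. Building groups by repeated extensions is a standard technique, used for instance in the census of Evans and Potočnik [9]. What we add is a worst-case bound matching Lubotzky's.

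**Regular Subgroups.** Spiga [24] showed that the $d$-dimensional cube is a Cayley graph of $2^{\Omega(d^2)}$ groups. Theorem 1.5(b) achieves the same growth in $n$ with fixed valency.

### 1.4 The Approach

The algorithm of [11] searches for semiregular subgroups of $\mathrm{Aut}(G)$. This group can be exponentially large even for cubic graphs. We work from the other side: we generate the possible covering groups abstractly, lift $H$ by each of them, and compare the result with $G$. The proofs are short because they rest on deep results, namely the classification of finite simple groups and the graph isomorphism algorithms of Luks and Babai.

**Outline.** Section 2 contains definitions. In Section 3, we list all groups of a given order with a given number of generators. Section 4 proves Theorems 1.1, 1.3 and 1.4, and Section 5 proves Theorem 1.5. We conclude with open problems.

## 2 Definitions and Preliminaries

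**Graphs.** A graph consists of vertices and *darts*. Each dart $h$ has an initial vertex and a reverse $h^{-1}$, with $(h^{-1})^{-1}=h$. An edge is a set $\{h,h^{-1}\}$, and it is a *standalone half-edge* if $h=h^{-1}$.

The graph $H$ may have loops, parallel edges and standalone half-edges. We assume that $G$ is simple. The first part of Theorem 1.1 holds with the same proof when it is not.

Isomorphism of graphs in this model reduces to isomorphism of simple graphs, by turning darts into colored vertices. It can be tested in polynomial time for bounded degree [17], and in time $2^{(\log n)^{O(1)}}$ in general [6].

**Regular Coverings.** A group $\Gamma\le\mathrm{Aut}(G)$ is *semiregular* if only the identity fixes a vertex, and *regular* if it is also transitive. The vertices and darts of the quotient $G/\Gamma$ are the orbits of $\Gamma$. The graph $G$ *regularly covers* $H$ if $G/\Gamma\cong H$ for some semiregular $\Gamma$. Then $|\Gamma|=k$, and $G$ has $k$ times as many darts as $H$. We reject inputs failing this count, and we assume $k\ge2$, since $k=1$ is graph isomorphism.

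**Marked Groups.** A *$d$-marked group* $(\Gamma,g)$ is a group with a generating tuple $g=(g_1,\dots,g_d)$. Isomorphisms and quotient maps of marked groups are required to respect the tuples. The Cayley graph of $(\Gamma,g)$ joins each $x\in\Gamma$ to the elements $xg_i$.

A breadth-first search from the identity, using the generators in order, numbers the elements of a finite marked group canonically. So duplicates can be removed from a list of marked groups by sorting.

**Lifts.** Fix a spanning tree $T$ of $H$, and darts $h_1,\dots,h_\beta$, one from each edge outside $T$. A $\beta$-marked group $(\Gamma,g)$ is *compatible* if $g_i^2=1$ whenever $h_i=h_i^{-1}$. Put $\zeta(h_i^{\pm1})=g_i^{\pm1}$, and $\zeta=1$ on the darts of $T$.

The *lift* $H^g$ has vertices $(v,x)$ and darts $(h,x)$, where $x\in\Gamma$. If $h$ starts at $v$, then $(h,x)$ starts at $(v,x)$, and its reverse is $(h^{-1},x\zeta(h))$. The following lemma is standard [13].

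**Lemma 2.1.** *A connected graph $G$ regularly covers $H$ if and only if $G\cong H^g$ for some compatible marked group $(\Gamma,g)$ of order $k$. Every semiregular subgroup with quotient $H$ corresponds, under such an isomorphism, to the left action of $\Gamma$.*

*Proof.* The group $\Gamma$ acts semiregularly on $H^g$ by left multiplication, with quotient $H$.

Conversely, let $G/\Gamma=H$. Lift $T$ to a tree in $G$, which contains one vertex $\tilde v$ above each vertex $v$. Give the name $(v,x)$ to the vertex $x\tilde v$, and the name $(h,x)$ to its dart above $h$. The reverse of $(h,1)$ is $(h^{-1},\zeta(h))$ for some $\zeta(h)\in\Gamma$, and so the reverse of $(h,x)$ is $(h^{-1},x\zeta(h))$. We have $\zeta(h^{-1})=\zeta(h)^{-1}$, and $\zeta=1$ on $T$. Since $G$ is connected, the elements $\zeta(h_i)$ generate $\Gamma$. ∎

## 3 Listing Marked Groups

In this section, we prove the following.

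**Theorem 3.1.** *Given $d\ge1$ and $k\ge2$, the multiplication tables of all $d$-marked groups of order at most $k$ can be listed in time $k^{O(d\log k)}$.*

We need to know that the list is short.

**Theorem 3.2** (Lubotzky [16]). *There is a constant $c$ such that at most $k^{cd\log k}$ non-isomorphic groups of order at most $k$ can be generated by $d$ elements.*

Each of these groups has at most $k^d$ markings. So the number $M$ of $d$-marked groups of order at most $k$ satisfies $M\le k^{O(d\log k)}$.

### 3.1 Simple Groups

**Lemma 3.3.** *All non-abelian simple groups of order at most $k$ can be listed in time $k^{O(\log k)}$.*

*Proof.* We use two consequences of the classification. First, every finite simple group $S$ is generated by two elements [3]. Second, $S$ acts faithfully on a vector space over a prime field with at most $|S|^c$ elements, where $c$ is an absolute constant. Let us check the second fact.

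- For the alternating group of degree $m$, use the permutation module $\mathbb F_2^m$.
- A group of Lie type over $\mathbb F_q$ acts faithfully on a Chevalley algebra over a field with at most $q^3$ elements [8]. If there are $N$ positive roots, this algebra has dimension at most $3N$, while $|S|\ge q^{N/2}$.
- The finitely many remaining groups only affect $c$.

We try all primes $p$ and all $m$ with $p^m\le k^c$, and all pairs of matrices in $\mathrm{GL}_m(p)$. There are $k^{O(\log k)}$ choices. For each pair, we generate the group, stopping when it exceeds $k$ elements, and we test its simplicity. ∎

### 3.2 Extensions

An *extension* of a marked group $(Q,q)$ is a marked group $(\Gamma,g)$ whose quotient by some minimal normal subgroup $N$ is $(Q,q)$. The subgroup $N$ is either elementary abelian, or a direct power of a non-abelian simple group. In the next two lemmas, the lists may contain further $d$-marked groups of order at most $k$.

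**Lemma 3.4.** *Given $(Q,q)$, a list containing all its extensions of order at most $k$ with abelian $N$ can be computed in time $k^{O(d\log k)}$.*

*Proof.* Let $F$ be the free group on $x_1,\dots,x_d$, and let $U$ be the kernel of the map $F\to Q$ sending $x_i$ to $q_i$. A spanning tree of the directed Cayley graph of $Q$ gives coset representatives $t_y$ for $y\in Q$. The non-trivial elements among
$$u_{y,i}=t_y\,x_i\,t_{yq_i}^{-1}$$
form a free basis of $U$. A word in $U$ is expressed in this basis by following its closed walk.

We try all spaces $V=\mathbb F_p^m$ with $|V||Q|\le k$, and all tuples $A_1,\dots,A_d\in\mathrm{GL}(V)$. There are $k^{O(d\log k)}$ choices. We keep the irreducible tuples, which is a polynomial-time test since $|V|\le k$.

For each tuple, consider the homomorphisms $\lambda:U\to V$ satisfying
$$\lambda(x_iux_i^{-1})=A_i\lambda(u)\qquad\text{for all }u\in U\text{ and all }i. \tag{1}$$
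The values of $\lambda$ on the basis are arbitrary, and it suffices to impose (1) on the basis. So these homomorphisms are the solutions of a linear system over $\mathbb F_p$ of size polynomial in $d$ and $k$.

A non-zero solution is surjective by irreducibility, and its kernel is normal in $F$. It defines a marked group $F/\ker\lambda$ of order $|V||Q|$. The elements of this group correspond to the pairs $(v,y)\in V\times Q$, and right multiplication by $x_i$ is
$$(v,y)\mapsto (v+\lambda(u_{y,i}),\,yq_i).$$
Its multiplication table is therefore computable in polynomial time.

Every required extension $(\Gamma,g)$ arises in this way. Take $V=N$, let $A_i$ be conjugation by $g_i$, and let $\lambda$ be the restriction of $F\to\Gamma$ to $U$.

It remains to bound the number of solutions. Two non-zero solutions giving the same marked group have the same kernel. Hence they differ by an automorphism of $V$ commuting with all $A_i$. By irreducibility, this automorphism is determined by the image of one non-zero vector. So the system has at most $1+|V|M$ solutions, and we can go through all of them. ∎

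**Lemma 3.5.** *Given $(Q,q)$, a list containing all its extensions of order at most $k$ with non-abelian $N$ can be computed in time $k^{O(d\log k)}$.*

*Proof.* The center of $N$ is trivial, so the natural map $\Gamma\to Q\times\mathrm{Aut}(N)$ is injective. Thus $(\Gamma,g)$ is the subgroup generated by pairs $(q_i,\alpha_i)$, for some $\alpha_1,\dots,\alpha_d\in\mathrm{Aut}(N)$.

Lemma 3.3 provides all candidates for $N$. Each is generated by at most $\log k$ elements, so its at most $k^{\log k}$ automorphisms can be listed by trying all images of these elements. For every $d$-tuple of automorphisms, we generate the subgroup, and we discard it when it exceeds $k$ elements. ∎

*Proof of Theorem 3.1.* We start with the trivial marked group and process marked groups by increasing order, removing duplicates. When $(Q,q)$ is processed, we add the groups of order greater than $|Q|$ produced by Lemmas 3.4 and 3.5.

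Every non-trivial marked group is an extension of a smaller one, so by induction all of them are found. At most $M$ groups are processed, each in time $k^{O(d\log k)}$. ∎

## 4 The Algorithms

### 4.1 Small Quotients

*Proof of Theorem 1.1.* If $\beta=0$, then $H$ is a tree and we reject, since $k\ge2$. Otherwise, we list all $\beta$-marked groups of order $k$ by Theorem 3.1. For each compatible one, we construct $H^g$ and test whether $H^g\cong G$. By Lemma 2.1, some test succeeds if and only if $G$ regularly covers $H$.

We make $k^{O(\beta\log k)}$ isomorphism tests. For fixed $H$, the degrees of $H^g$ are bounded, and each test takes polynomial time [17]. In general, we use [6]. ∎

Corollary 1.2 follows by composing this algorithm with a polynomial-time reduction.

Each successful test gives a semiregular subgroup of $\mathrm{Aut}(G)$. Two isomorphisms $H^g\to G$ differ by an automorphism of $G$, so they give conjugate subgroups. By Lemma 2.1, the algorithm therefore finds every conjugacy class of semiregular subgroups with quotient $H$. Applying this to the one-vertex graphs $H$ of degree $d$, we get $\rho(G)\le n^{O(d\log n)}$ for connected $d$-valent graphs.

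### 4.2 Arbitrary Quotients

When $H$ has many edges, there are too many markings to try. Instead, we guess where a small subset of the group sends one vertex of each orbit, and read all edges from that guess.

**Theorem 4.1** (Kozma and Lev [15]). *Every finite group $\Gamma$ has a subset $B$ with $BB=\Gamma$ and $|B|=O(\sqrt{|\Gamma|})$.*

The set $X=B\cup B^{-1}$ then satisfies $X^{-1}X=\Gamma$.

*Proof of Theorem 1.3.* Let $v=|H|=n/k$. Every group of order $k$ is generated by $\lfloor\log k\rfloor$ elements, so Theorem 3.1 lists all of them in time $k^{O(\log^2k)}$. For each group $\Gamma$, exhaustive search finds a set $X$ of size $O(\sqrt k)$ with $X^{-1}X=\Gamma$, in time $k^{O(\sqrt k)}$.

We try all $n^{v|X|}$ mappings $\psi:\{1,\dots,v\}\times X\to V(G)$. For each, we put
$$S_{ij}=\{x^{-1}y:\ x,y\in X,\ \psi(i,x)\text{ is adjacent to }\psi(j,y)\}.$$
Then $S_{ji}=S_{ij}^{-1}$ and $1\notin S_{ii}$. Let $G_\psi$ be the simple graph on $\{1,\dots,v\}\times\Gamma$ in which $(i,x)$ and $(j,y)$ are adjacent when $x^{-1}y\in S_{ij}$. The group $\Gamma$ acts semiregularly on $G_\psi$ by left multiplication. We accept if $G_\psi\cong G$ and $G_\psi/\Gamma\cong H$. In that case, $G$ clearly regularly covers $H$.

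Conversely, let $G/\Gamma\cong H$, and let $u_1,\dots,u_v$ represent the orbits. Consider the mapping $\psi(i,x)=xu_i$. The vertices $xu_i$ and $yu_j$ are adjacent if and only if $u_i$ and $x^{-1}yu_j$ are. Since $X^{-1}X=\Gamma$, the set $S_{ij}$ consists of all $g\in\Gamma$ for which $u_i$ is adjacent to $gu_j$. So $(i,x)\mapsto xu_i$ is an isomorphism $G_\psi\to G$ respecting the actions of $\Gamma$, and we accept.

The running time follows from $v|X|=O(n/\sqrt k)$ and [6]. To recognize Cayley graphs, we take $v=1$ and $k=n$, and omit the test involving $H$. Connectivity of $G$ is not needed. ∎

As in Section 4.1, each pair $(\Gamma,\psi)$ gives at most one conjugacy class, and every class is obtained. Hence $\rho(G)\le n^{O(\sqrt n)}$ for every graph $G$.

### 4.3 Graphs Excluding a Minor

Contracting the $k$ copies of $T$ in $H^g$ gives the Cayley graph of $(\Gamma,g)$, up to loops and parallel edges. This is Babai's contraction argument [4]. So for $K_h$-minor-free inputs, we only need the marked groups with $K_h$-minor-free Cayley graphs. We describe them by a limit argument, another technique that Babai developed for vertex-transitive graphs.

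**Lemma 4.2.** *For all $d$ and $h$, there are $d$-marked groups $\Lambda_1,\dots,\Lambda_t$ such that:*

(i) *each $\Lambda_i$ has a normal subgroup of finite index isomorphic to $\mathbb Z^a$, for some $a\le2$;*

(ii) *every finite $d$-marked group with a $K_h$-minor-free Cayley graph is a quotient of some $\Lambda_i$.*

*Proof.* We identify $d$-marked groups with normal subgroups of the free group $F$. They form a compact subspace of $\{0,1\}^F$. In a convergent sequence, the ball of any fixed radius in the Cayley graph eventually equals that of the limit.

Let $\mathcal X$ be the closure of the set of groups in (ii), and let $\Lambda\in\mathcal X$. We claim that $\Lambda$ satisfies (i). We may assume that $\Lambda$ is infinite. Its Cayley graph has no $K_h$ minor, since such a minor would lie in a ball.

Next, $\Lambda$ is amenable. By repeated use of the separator theorem [2], for every $\varepsilon>0$ there is $s$ such that every finite $K_h$-minor-free graph of degree at most $2d$ splits into components of at most $s$ vertices after deleting at most $\varepsilon$ edges per vertex. One component $Y$ is left by at most $2\varepsilon|Y|$ edges. In a Cayley graph, we can translate $Y$ to contain the identity, so such a set also exists in the limit.

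By Stallings' theorem, an infinite amenable finitely generated group has one or two ends. With two ends, $\Lambda$ has an infinite cyclic subgroup of finite index. Suppose that it has one end. A one-ended vertex-transitive graph of finite degree excluding a finite minor is planar [25]. The automorphism group of such a planar graph acts as a discrete cocompact group of isometries of the Euclidean or the hyperbolic plane [5]. Amenability excludes the hyperbolic plane, so Bieberbach's theorem gives (i).

In particular, each $\Lambda\in\mathcal X$ is finitely presented, so its marked quotients form an open neighborhood of $\Lambda$. By compactness, finitely many of these neighborhoods cover $\mathcal X$. ∎

*Proof of Theorem 1.4.* Let $\Lambda$ be one of the groups of Lemma 4.2 for $d=\beta$, and let $L\cong\mathbb Z^a$ be its normal subgroup of finite index $f$. We list the normal subgroups $N$ of index $k$ in $\Lambda$.

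The subgroup $L'=N\cap L$ is normal in $\Lambda$ and has index at most $k$ in $L$. There are $O(k^2)$ candidates for $L'$. For each, we construct the group $\Lambda/L'$, which has order at most $fk$.

The subgroup $N/L'$ centralizes $L/L'$ and embeds into $\Lambda/L$. So its elements $x$ centralize $L/L'$ and satisfy $x^f=1$. If $x$ and $xl$ both have these properties, where $l\in L/L'$, then $l^f=1$, and there are at most $f^2$ such elements $l$. Hence $\Lambda/L'$ has at most $f^3$ elements with these properties. We try all their subsets.

This produces $O(k^2)$ marked groups in time polynomial in $k$, with an absolute exponent. For each compatible one, we test whether $H^g$ is simple and $K_h$-minor-free [23]. If so, we test $H^g\cong G$ by Ponomarenko's algorithm [19], whose exponent depends only on $h$. Correctness follows from Lemmas 2.1 and 4.2. ∎

## 5 Cayley Graphs of Fixed Valency

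### 5.1 Valency Three

For $1\le s\le r/2$, the *split Praeger–Xu graph* has the vertices $(i,x,\pm)$, where $i\in\mathbb Z_r$ and $x\in\mathbb F_2^s$. Its *matching edges* join $(i,x,+)$ to $(i,x,-)$. Its other edges join $(i,x_1\dots x_s,+)$ to $(i+1,x_2\dots x_sy,-)$, for both $y\in\mathbb F_2$.

**Theorem 5.1** (Potočnik, Spiga and Verret [20, Corollary 4]). *With finitely many exceptions, a connected cubic vertex-transitive graph $G$ satisfies $|\mathrm{Aut}(G)|\le n^2$ or is a split Praeger–Xu graph.*

A vector $m\in W=\mathbb F_2^r$ acts on this graph by adding $(m_i,\dots,m_{i+s-1})$ to $x$. The orbits of $W$ are the $2r$ *layers*, given by fixing $i$ and the sign. The rotation $i\mapsto i+1$ and the reflection $(i,x_1\dots x_s,\pm)\mapsto(-i,x_s\dots x_1,\mp)$ generate a dihedral group $D$, which acts regularly on the layers.

For $r\ge5$, the full automorphism group is $W\rtimes D$. Indeed, the matching edges are exactly the edges lying in no 4-cycle. So the automorphism group acts, faithfully, on the graph obtained by contracting them. That is the Praeger–Xu graph $C(r,s)$, whose automorphism group is $W\rtimes D$ [22, Theorem 2.13].

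*Proof of Theorem 1.5(a).* We compute $\mathrm{Aut}(G)$ by [17], and reject if it is not transitive. A regular subgroup is generated by three elements. So if $|\mathrm{Aut}(G)|\le n^2$ or $n$ is bounded, we try all triples.

Otherwise, we find $r\ge5$ and $s$ by testing $G$ against the split Praeger–Xu graphs of order $n$. A regular subgroup $\Gamma$ is transitive on the layers, so it maps onto $D$. Hence $C=\Gamma\cap W$ is a $D$-invariant subspace of dimension $s$. As a cyclic code, $C$ is determined by its check polynomial of degree $s$, which leaves at most $2^s\le n$ candidates.

For a given $C$, the group $\Gamma/C$ is a complement of $\overline W=W/C$ in $\overline W\rtimes D$. The $\overline W$-conjugacy classes of complements correspond to the elements of $H^1(D,\overline W)$.

Let $Z=\langle z\rangle$ be the rotation subgroup. The $Z$-module $\overline W$ has one generator, so $\overline W/(z-1)\overline W$ has dimension at most one. The same is then true of $H^1(Z,\overline W)$ and of the fixed space $\overline W^Z$. The inflation–restriction sequence gives
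$$\dim H^1(D,\overline W)\le\dim H^1(D/Z,\overline W^Z)+\dim H^1(Z,\overline W)\le2.$$
We compute representatives of the at most four classes by Gaussian elimination, and test each for regularity. In both cases, polynomially many subgroups represent all conjugacy classes. ∎

### 5.2 Valency Four

We construct many groups which differ only in commutators of distant generators, and show that their Cayley graphs do not record these commutators. The groups resemble Hall's central extensions of wreath products [14]. The way the graph forgets one bit at a time comes from the Praeger–Xu graphs.

**The Groups.** Let $r\ge2$ and $\ell=4r$. Consider the cycle on $\mathbb Z_\ell$, and assign the *class* $i\bmod r$ to its edge $\{i,i+1\}$. Its dihedral group $D$ is generated by $\sigma:i\mapsto-i$ and $\tau:i\mapsto1-i$, and it permutes the classes. Let $B=\mathbb F_2^r$ have a basis $b_j$ indexed by the classes, which $D$ permutes accordingly.

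A function $C:\mathbb Z_\ell\times\mathbb Z_\ell\to B$ is *admissible* if it is symmetric, $D$-equivariant, and zero on all pairs at distance less than $r$. For such $C$, let $K_C$ be generated by a central subgroup $B$ and involutions $a_i$, for $i\in\mathbb Z_\ell$, subject to
$$[a_i,a_{i'}]=C(i,i').$$
This group has order $2^{\ell+r}$. The relations give the upper bound, and they hold in the group on $\mathbb F_2^\ell\times B$ with the product
$$(x,y)(x',y')=\Big(x+x',\ y+y'+\sum_{0\le i'<i<\ell}x_ix'_{i'}\,C(i,i')\Big).$$

The group $D$ permutes the relations, so we can form $\Gamma_C=K_C\rtimes D$. It has order $n=8r\cdot2^{5r}$. We mark it by the four involutions
$$a_0,\qquad\sigma,\qquad\tau,\qquad b_0\tau,$$
which generate it.

**Lemma 5.2.** *The Cayley graphs of the marked groups $\Gamma_C$ are isomorphic for all admissible $C$.*

*Proof.* Write the vertices as $xg$, with $x\in K_C$ and $g\in D$. Let $j(g)$ be the class of the edge $g(\{0,1\})$. The neighbors of $xg$ are
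$$xa_{g(0)}\cdot g,\qquad x\cdot g\sigma,\qquad x\cdot g\tau,\qquad xb_{j(g)}\cdot g\tau.$$

Deleting the edges of class $j$ cuts the cycle into four paths with $r$ vertices each, called the *$j$-segments*. For a $j$-segment $I$, let $U_{j,I}$ be generated by all $a_i$ with $i\in I$ and all $b_{j'}$ with $j'\ne j$. By admissibility, these generators commute. The $a_i$ are independent modulo $B$, so $b_j\notin U_{j,I}$.

Thus the central involution $b_j$ pairs up the left cosets of $U_{j,I}$. Choose a function $f_{j,I}:K_C\to\mathbb F_2$ which is constant on these cosets and satisfies $f_{j,I}(xb_j)=f_{j,I}(x)+1$.

Let $I_j(g)$ be the $j$-segment containing $g(0)$. We give the vertex $xg$ the coordinates $(\bar x,y,g)$, where $\bar x\in\mathbb F_2^\ell$ is the image of $x$ modulo $B$, and
$$y_j=f_{j,I_j(g)}(x).$$
Multiplying $x$ by $b_j$ changes only $y_j$. So this is a bijection onto $\mathbb F_2^\ell\times\mathbb F_2^r\times D$. In these coordinates, the neighbors of $(\bar x,y,g)$ are the following.

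- The first neighbor is obtained by flipping the entry $g(0)$ of $\bar x$. The vector $y$ is unchanged, because $a_{g(0)}\in U_{j,I_j(g)}$ for every $j$.
- The second neighbor is $(\bar x,y,g\sigma)$, because $g\sigma(0)=g(0)$.
- The last two neighbors are the two triples $(\bar x,y',g\tau)$ with $y'_j=y_j$ for all $j\ne j(g)$. Indeed, $g(0)$ and $g\tau(0)$ are joined by an edge of class $j(g)$, so $I_j(g\tau)=I_j(g)$ for $j\neq j(g)$. The factor $b_{j(g)}$ makes the remaining coordinate take both values.

This description does not involve $C$. ∎

*Proof of Theorem 1.5(b).* For $r\le\delta<2r$, the group $D$ is transitive on the unordered pairs at distance $\delta$. The stabilizer of $\{0,\delta\}$ is generated by the reflection $i\mapsto\delta-i$, whose fixed space in $B$ has dimension at least $r/2$. Choose $C(0,\delta)$ in this space for each such $\delta$, extend equivariantly, and put zero elsewhere. This gives at least $2^{r^2/2}$ admissible functions.

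An isomorphism of marked groups $\Gamma_C\to\Gamma_{C'}$ preserves all $a_i$ and $b_j$, so it forces $C=C'$. An abstract group has at most $n^4$ markings. Since $r=(1/5-o(1))\log n$, the number of non-isomorphic groups $\Gamma_C$ is at least
$$2^{r^2/2}/n^4=n^{(1/50-o(1))\log n}.$$
By Lemma 5.2, they have a common connected 4-valent Cayley graph.

For $d>4$, take the Cartesian product of this graph with the $(d-4)$-dimensional cube. It is a Cayley graph of all groups $\Gamma_C\times\mathbb Z_2^{d-4}$, and the same count applies with $n^d$ in place of $n^4$. ∎

## 6 Concluding Remarks

**Polynomial Time for Fixed Quotients.** Let $H$ be a single vertex with four standalone half-edges. By Theorem 1.5(b), every algorithm which lists the covering groups needs time $n^{\Omega(\log n)}$ for this $H$. A faster decision algorithm would have to treat large families of groups at once.

**Problem 6.1.** *Is RegularCover polynomial for every fixed $H$? In particular, can 4-valent Cayley graphs be recognized in polynomial time?*

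**The Number of Cayley Representations.** The bound $\rho(G)\le n^{O(\sqrt n)}$ may be far from the truth. Suppose that more than $(n+1)^m$ subsets $S$ of one group $\Gamma$ give Cayley graphs isomorphic to $G$. By the Sauer–Shelah lemma, there are $s_1,\dots,s_m\in\Gamma$ such that every $w\in\{0,1\}^m$ is the membership pattern of these elements in one of the sets $S$. Let $\varphi_w$ be an isomorphism from the corresponding Cayley graph to $G$.

For a uniformly random $x\in\Gamma$, the bit $w_i$ can be read from the adjacency of $\varphi_w(x)$ and $\varphi_w(xs_i)$, while neither $x$ nor $xs_i$ alone reveals $i$. This is a two-server private information retrieval scheme with $O(\log n)$ bits of communication. Graphs with $\rho(G)\ge2^{n^\varepsilon}$ would therefore give such schemes with $O(\log m)$ bits, whereas the best bound we know of is $2^{O((\log\log m)^2)}$ [7].

**Problem 6.2.** *Is $\rho(G)\le2^{n^{o(1)}}$ for all graphs? Can Cayley graphs be recognized in time $2^{n^{o(1)}}$?*

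## References

[1] J. Abello, M. R. Fellows, J. C. Stillwell, On the complexity and combinatorics of covering finite complexes, *Australas. J. Combin.* 4 (1991).

[2] N. Alon, P. Seymour, R. Thomas, A separator theorem for nonplanar graphs, *J. Amer. Math. Soc.* 3 (1990).

[3] M. Aschbacher, R. Guralnick, Some applications of the first cohomology group, *J. Algebra* 90 (1984).

[4] L. Babai, Some applications of graph contractions, *J. Graph Theory* 1 (1977).

[5] L. Babai, The growth rate of vertex-transitive planar graphs, *SODA* 1997.

[6] L. Babai, Graph isomorphism in quasipolynomial time, *STOC* 2016.

[7] Quasipolynomial-size private simultaneous messages, improved PIR and LDC, arXiv:2612.15483.

[8] R. W. Carter, *Simple Groups of Lie Type*, Wiley, 1972.

[9] R. J. Evans, P. Potočnik, A census of Cayley graphs, arXiv:2512.05406.

[10] S. Evdokimov, I. Ponomarenko, Circulant graphs: recognizing and isomorphism testing in polynomial time, *St. Petersburg Math. J.* 15 (2004).

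[11] J. Fiala, P. Klavík, J. Kratochvíl, R. Nedela, Algorithmic aspects of regular graph covers, arXiv:1609.03013.

[12] J. Fiala, J. Kratochvíl, Locally constrained graph homomorphisms: structure, complexity, and applications, *Comput. Sci. Rev.* 2 (2008).

[13] J. L. Gross, T. W. Tucker, *Topological Graph Theory*, Wiley, 1987.

[14] P. Hall, Finiteness conditions for soluble groups, *Proc. London Math. Soc.* (3) 4 (1954).

[15] G. Kozma, A. Lev, Bases and decomposition numbers of finite groups, *Arch. Math.* 58 (1992).

[16] A. Lubotzky, Enumerating boundedly generated finite groups, *J. Algebra* 238 (2001).

[17] E. M. Luks, Isomorphism of graphs of bounded valence can be tested in polynomial time, *J. Comput. System Sci.* 25 (1982).

[18] R. Nedela, I. Ponomarenko, Recognizing and testing isomorphism of Cayley graphs over an abelian group of order $4p$ in polynomial time, arXiv:1706.06145.

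[19] I. Ponomarenko, The isomorphism problem for classes of graphs closed under contraction, *J. Soviet Math.* 55 (1991).

[20] P. Potočnik, P. Spiga, G. Verret, Bounding the order of the vertex-stabiliser in 3-valent vertex-transitive and 4-valent arc-transitive graphs, arXiv:1010.2546.

[21] P. Potočnik, P. Spiga, G. Verret, Asymptotic enumeration of vertex-transitive graphs of fixed valency, arXiv:1210.5736.

[22] C. E. Praeger, M.-Y. Xu, A characterization of a class of symmetric graphs of twice prime valency, *European J. Combin.* 10 (1989).

[23] N. Robertson, P. D. Seymour, Graph minors XIII. The disjoint paths problem, *J. Combin. Theory Ser. B* 63 (1995).

[24] P. Spiga, Enumerating groups acting regularly on a $d$-dimensional cube, *Comm. Algebra* 37 (2009).

[25] C. Thomassen, The Hadwiger number of infinite vertex-transitive graphs, *Combinatorica* 12 (1992).
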